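# The semantic paradoxes cannot be classified by reference patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which patterns of reference between sentences can support a paradox? The proposed answers list obstructions, such as the loop of the Liar and the Knower, and Yablo's graph. We prove that no countable list can be correct: the class of countable dangerous digraphs is not analytic. The proof uses a paradox of infinite descent, which also refutes Walicki's conjecture on kernels of infinite digraphs. We then prove a weaker form of that conjecture: every countable digraph with no odd cycle and no dominated ray has a kernel. This fails if a ray may have even one dominating vertex, and it fails for uncountable digraphs.

## 1. Introduction

An untyped theory of knowledge or truth must restrict its naive principles [KM]. Gorbow's theory KT [Go] keeps veracity and necessitation, but has no standard model. One of its stated aims is to explain which instances of the naive truth schema can be kept. Behind this lies a question that is independent of any axiom system: *which patterns of reference can force the naive principles to fail?*

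### The problem

Paths, cycles and rays (one-way infinite paths) are directed, and a loop is an odd cycle. We write $N(v)$ for the set of out-neighbours of $v$.

A *network* on a digraph $G=(V,E)$ is a family of functions $f_v:2^{N(v)}\to 2$. Think of $f_v$ as the truth condition of a sentence $v$ that refers to the sentences in $N(v)$. A *solution* is an $x\in 2^V$ with $x(v)=f_v(x{\restriction}N(v))$ for all $v$.

The digraph is *dangerous* if some network on it has no solution. A countable digraph is *Borel-dangerous* if this happens with all $f_v$ Borel, that is, given by countable propositional formulas.

If every vertex says "all my out-neighbours are false", the solutions are the *kernels* of $G$. A digraph is *kernel-perfect* if every induced subgraph has a kernel. For countable digraphs,
$$\text{no kernel}\ \Rightarrow\ \text{not kernel-perfect}\ \Rightarrow\ \text{Borel-dangerous}\ \Rightarrow\ \text{dangerous}.$$

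A vertex $v$ *dominates* a ray if there are infinitely many paths from $v$ to the ray that pairwise share only $v$. In Yablo's graph $(\omega,<)$, which is acyclic and has no kernel [Ya], every vertex dominates every ray.

### Previous results

Rabern, Rabern and Macauley [RRM] posed the problem of characterizing the dangerous digraphs. They showed that an acyclic dangerous digraph has infinitely many vertices of infinite out-degree. Hsiung [Hs] strengthened this for arithmetical sentences.

Beringer and Schindler [BS] conjectured that a digraph is dangerous exactly when it has a cycle or has Yablo's graph as a finitary minor. This condition is sufficient [Be]. A recent note [N] gives a countable counterexample to its necessity. A counterexample leaves open whether a longer list, or another notion of containment, would succeed.

For kernels, Richardson [Ri] proved that a digraph without odd cycles has a kernel if it is finitely branching or has no ray. Walicki [Wa, Conjecture 1.2] conjectured that a digraph is kernel-perfect if it has no odd cycle and no ray containing infinitely many vertices that dominate it. He proved this for digraphs with finitely many ends. It was recently proved for countably many ends in [DCW], where the general case is left open.

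### New results

**Theorem A.** *There is a computable map $T\mapsto G_T$ from nonempty trees $T\subseteq\omega^{<\omega}$ to acyclic digraphs on $\omega$ such that:*

1. *if $T$ has no infinite branch, then $G_T$ has no kernel;*
2. *if $T$ has an infinite branch, then every network on $G_T$ has a solution.*

The set of trees with no infinite branch is not analytic [Ke, §27]. This gives a negative solution to the classification problem.

**Corollary.** *Among digraphs on $\omega$, the dangerous, the Borel-dangerous and the non-kernel-perfect digraphs each form a non-analytic class. In particular, none of these classes has the form*
$$\{G: H\preceq G\text{ for some }H\in\mathcal H\},$$
*where $\mathcal H$ is a countable, or even analytic, family of countable digraphs and $\preceq$ is an analytic relation. The same holds among acyclic digraphs.*

Containment as a subgraph, induced subgraph, subdivision, minor or finitary minor is analytic. So is any condition asserting that there is a countable configuration of vertices, paths and rays with Borel properties, such as parity conditions.

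**Theorem B.** *There is a computable acyclic digraph with no kernel in which every ray is dominated by at most one vertex.*

Thus Walicki's conjecture is false, and the restriction on ends in [DCW] cannot be removed. One dominating vertex is the least possible.

**Theorem C.** *Every countable digraph with no odd cycle and no dominated ray is kernel-perfect. Every countable Borel-dangerous digraph has a cycle or a dominated ray.*

For countable digraphs this contains both cases of Richardson's theorem, and it allows any number of ends. Example 5.4 shows that countability and the Borel hypothesis are both needed.

I know [N] only through its stated result, and claim no priority for any part of Theorem B or Example 5.4 that its example may also establish. We work in ZFC.

## 2. A paradox of infinite descent

Elements of $\omega^{<\omega}$ are called *nodes*, and $si$ denotes the $i$th child of $s$. Fix a set $F$ of nonempty nodes, called *flagged*.

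Take sentence letters $u_{s,i}$ and $c_{s,i,j}$ for all nodes $s$ and all $i<j<\omega$. Under a truth assignment, let $n_s$ be the index of the second true letter among $u_{s,0},u_{s,1},\dots$, or $\infty$ if there is none. The finite formula
$$\theta_{s,j}=\bigvee_{a<b<j}(u_{s,a}\wedge u_{s,b})$$
says that $n_s<j$. Consider the equations
$$
\begin{aligned}
c_{s,i,j}&\leftrightarrow\neg\theta_{si,j}\wedge(u_{s,j}\vee c_{s,i,j+1}),\\
u_{s,i}&\leftrightarrow\neg c_{s,i,i+1}&&\text{if }si\notin F,\\
u_{s,i}&\leftrightarrow\neg\Big(c_{s,i,i+1}\wedge\bigvee_{j<\omega}\theta_{si,j}\Big)&&\text{if }si\in F.
\end{aligned}
$$
Informally, each node carries a copy of Yablo's sequence, and the $i$th child tells the $i$th sentence how far ahead to look.

Rewrite the right-hand sides using only joint denial $\downarrow$:
$$\neg\varphi={\downarrow}\{\varphi\},\qquad \bigvee\Phi={\downarrow}\{{\downarrow}\Phi\},\qquad \bigwedge\Phi={\downarrow}\{{\downarrow}\{\varphi\}:\varphi\in\Phi\}.$$
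The vertices of the digraph $G(F)$ are the occurrences of $\downarrow$. The outermost occurrence in each equation is identified with the letter on its left. Each occurrence has an edge to each of its arguments. Kernels of $G(F)$ correspond exactly to solutions of the equations.

Let the *row* $P_{s,i}$ consist of the vertices from the equations for $u_{s,i}$ and for the $c_{s,i,j}$ with $j>i$. The rows partition the vertex set. Let the *block* $B_s$ be $\bigcup_iP_{s,i}$. Two facts are immediate.

* **(G1)** Each row is acyclic. Every edge leaving $P_{s,i}$ ends at some $u_{s,j}$ with $j>i$, or at some $u_{si,j}$. Hence $G(F)$ is acyclic, and $P_{s,i}$ can be entered only at $u_{s,i}$.
* **(G2)** All out-degrees are finite, except at one vertex $e_t$ for each $t\in F$. Its arguments are the formulas $\theta_{t,j}$.

**Lemma 2.1.** *Every ray of $G(F)$ is dominated by at most one vertex.*

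*Proof.* A dominating vertex has infinite out-degree. Suppose $e_t$ dominates $R$. Then a tail of $R$ lies in $\bigcup_{s\supseteq t}B_s$. If no tail lies in $B_t$, then some tail lies in $\bigcup_{s\supseteq tm}B_s$ for a fixed $m$. All paths from $e_t$ to that tail pass through $u_{t,m}$, contradicting domination. So a tail of $R$ lies in $B_t$, and this determines $t$. ∎

**Proposition 2.2.** *If every infinite branch of $\omega^{<\omega}$ contains infinitely many flagged nodes, then $G(F)$ has no kernel.*

*Proof.* Suppose the equations have a solution. If $n_{si}<\infty$, then $c_{s,i,j}$ is false for $j>n_{si}$. Unwinding the equations gives
$$u_{s,i}\text{ is true}\iff\text{no }u_{s,j}\text{ with }i<j\le n_{si}\text{ is true}.\tag{1}$$
If $n_{si}=\infty$ and $si\in F$, then $u_{s,i}$ is true. In both cases some $u_{s,j}$ with $j\ge i$ is true.

Consequently, if $n_s=\infty$, then for all large $i$ we have $si\notin F$ and $n_{si}=\infty$. Iterating would give a branch with only finitely many flagged nodes. So every $n_s$ is finite.

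Given $s$, let $u_{s,i}$ be its first true letter. The second is $u_{s,n_s}$, so (1) gives $n_s>n_{si}$. Thus the natural numbers $n_s$ have no least member, a contradiction. ∎

Flagging every nonempty node proves **Theorem B**.

## 3. A fixed-point theorem

For Theorem A we must solve *every* network on certain digraphs $G(F)$. We exploit the fact that each row passes on only one bit.

For $y\in2^\omega$ let $y^{\ge i}=y{\restriction}[i,\infty)$, and for $K\subseteq 2^\omega$ let $K^{\ge i}=\{y^{\ge i}:y\in K\}$. A subset $Q$ of $K^{\ge i}$ is *total* if for each $y\in K^{\ge i+1}$ there is a bit $b$ with $b^\frown y\in Q$.

A *system* consists of nonempty closed sets $K_s\subseteq2^\omega$ and relations
$$\Gamma_{s,i}\subseteq K_s^{\ge i}\times K_{si}$$
such that for each $z\in K_{si}$ the *section* $\{y:(y,z)\in\Gamma_{s,i}\}$ is total. A *solution* is a choice of $y_s\in K_s$ with $(y_s^{\ge i},y_{si})\in\Gamma_{s,i}$ for all $s,i$. We also allow systems indexed by the extensions of a fixed node.

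A node $si$ is *wild* if $\Gamma_{s,i}$ is not closed. The system is *sparse* if it has only finitely many wild nodes of each length.

Define by recursion on ordinals
$$
\begin{aligned}
Q^\alpha_{s,i}&=\{y\in K_s^{\ge i}:\ \forall\beta<\alpha\ \exists z\in A^\beta_{si}\ (y,z)\in\Gamma_{s,i}\},\\
A^\alpha_s&=\{y\in K_s:\ \forall i\ \ y^{\ge i}\in Q^\alpha_{s,i}\}.
\end{aligned}
$$
These sets decrease as $\alpha$ increases, and $A^0_s=K_s$.

**Lemma 3.1.**

(a) *If $A^\beta_{si}\ne\emptyset$ for all $\beta<\alpha$, then $Q^\alpha_{s,i}$ is total.*

(b) *If the sets $Q_i\subseteq K_s^{\ge i}$ are total, and all but finitely many are closed, then some $y\in K_s$ has $y^{\ge i}\in Q_i$ for all $i$.*

(c) *If every $A^\alpha_s$ is nonempty, the system has a solution.*

*Proof.* (a) For fixed $y$, the sets of bits permitted by the various $\beta$ are nonempty and decreasing.

(b) Suppose $Q_i$ is closed for $i\ge m$. Any point of $K_s^{\ge n}$ can be extended backwards to satisfy $Q_i$ for $m\le i<n$. By compactness, some point of $K_s^{\ge m}$ satisfies all $Q_i$ with $i\ge m$. Extend it backwards $m$ more times.

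(c) Take $\alpha$ with $A^{\alpha+1}_s=A^\alpha_s$ for all $s$, and choose $y_s\in A^\alpha_s$ recursively, starting at the root. ∎

The difficulty is at limit ordinals, because the sets $A^\alpha_s$ need not be closed. For a limit ordinal $\lambda$, understood from context, put
$$C_s=\bigcap_{\gamma<\lambda}\overline{A^\gamma_s}.$$

**Lemma 3.2 (one-bit lemma).** *Suppose $\Gamma_{s,i}$ is closed and $A^\beta_{si}\cap C_{si}\neq\emptyset$ for all $\beta<\lambda$. Then $Q^\lambda_{s,i}$ contains a closed total set.*

*Proof.* For $b=0,1$ let $E_b=\{y\in K_s^{\ge i+1}:b^\frown y\notin Q^\lambda_{s,i}\}$. We claim that $E_b\cap\overline{E_{1-b}}=\emptyset$.

Let $y\in E_b$. There is $\beta<\lambda$ such that $(b^\frown y,z)\notin\Gamma_{s,i}$ for all $z\in A^\beta_{si}$. Choose $z\in A^\beta_{si}\cap C_{si}$. Since $\Gamma_{s,i}$ is closed, there are open sets $O\ni y$ and $O'\ni z$ with $(b^\frown y',z')\notin\Gamma_{s,i}$ for all $y'\in O$ and $z'\in O'$.

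The set $O'$ meets every $A^\gamma_{si}$ with $\gamma<\lambda$. Totality therefore gives $(1-b)^\frown y'\in Q^\lambda_{s,i}$ for all $y'\in O\cap K_s^{\ge i+1}$. So $O$ misses $E_{1-b}$, proving the claim.

Take a compatible metric $d\le1$, and set $d(y,\emptyset)=2$. The set
$$\{b^\frown y:\ y\in K_s^{\ge i+1},\ d(y,E_b)\ge d(y,E_{1-b})\}$$
is closed. By the claim it is contained in $Q^\lambda_{s,i}$, and it is clearly total. ∎

We obtain the hypothesis of Lemma 3.2 by applying an induction hypothesis to a different system.

**Cutting a system.** Fix a limit ordinal $\lambda$, a subtree $D$ with root $t$, and nonempty closed sets $K'_s\subseteq K_s$ for $s\in D$. An *exit* is a node outside $D$ whose parent is in $D$. For extensions $s\notin D$ of $t$, put $K'_s=\{0^\omega\}$ and use the full relations at $s$. For $s\in D$ put
$$
\Gamma'_{s,i}=\begin{cases}
\Gamma_{s,i}\cap\big((K'_s)^{\ge i}\times K'_{si}\big)&\text{if }si\in D,\\
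\big(Q^\lambda_{s,i}\cap(K'_s)^{\ge i}\big)\times\{0^\omega\}&\text{if }si\text{ is an exit.}
\end{cases}
$$
If all sections are total, this is a system. Its wild nodes are exits or wild nodes of $D\setminus\{t\}$. Its sets $A'^{\,\beta}_s$ satisfy
$$A'^{\,\beta}_s\subseteq A^\beta_s\cap K'_s\qquad(s\in D,\ \beta\le\lambda).\tag{2}$$
This follows by induction on $\beta$, using $Q^\lambda_{s,i}\subseteq Q^\beta_{s,i}$ at exits.

**Theorem 3.3.** *In a sparse system, every $A^\alpha_s$ is nonempty.*

*Proof.* We use induction on $\alpha$, for all sparse systems at once.

For $\alpha=\beta+1$, choose $z_i\in A^\beta_{si}$ for each $i$, and apply Lemma 3.1(b) to the sections at the $z_i$.

Now let $\alpha=\lambda$ be a limit. Each $C_s$ is nonempty by compactness. We first prove:

> $(*)$ Suppose $\Gamma_{s,i}$ is closed, $y\in C_s^{\ge i+1}$, $\gamma<\lambda$ and $z\in\overline{A^\gamma_{si}}$. Then for some bit $b$ we have $(b^\frown y,z)\in\Gamma_{s,i}$ and $b^\frown y\in\big(\overline{A^\gamma_s}\big)^{\ge i}$.

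Take $y_n\in(A^\gamma_s)^{\ge i+1}$ converging to $y$, and $z_n\in A^\gamma_{si}$ converging to $z$. Choose $b_n$ with $(b_n^\frown y_n,z_n)\in\Gamma_{s,i}$. Then $b_n^\frown y_n\in Q^\gamma_{s,i}$, and by Lemma 3.1(a) it extends backwards to a point of $A^\gamma_s$. A convergent subsequence of these points proves $(*)$.

Let $t$ be a node with no wild child. Let $D$ consist of the $s\supseteq t$ such that no node from $t$ to $s$ inclusive has a wild child. Cut the system along $D$, with $K'_s=C_s$.

To check totality, let $s\in D$ and $y\in C_s^{\ge i+1}$.

* If $si\in D$ and $z\in C_{si}$, apply $(*)$ to $z$ for every $\gamma<\lambda$.
* If $si$ is an exit, apply $(*)$ for every $\gamma<\lambda$ to some $z_\gamma\in A^\gamma_{si}$.

In either case one bit $b$ works for cofinally many $\gamma$. By compactness, $b^\frown y\in C_s^{\ge i}$. In the first case $(b^\frown y,z)\in\Gamma_{s,i}$, and in the second $b^\frown y\in Q^\lambda_{s,i}$. So the cut is a system.

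Its wild nodes are exits, and every exit is the parent of a wild node of the original system. So the cut system is sparse. The induction hypothesis and (2) now give
$$A^\beta_t\cap C_t\ne\emptyset\qquad(\beta<\lambda).$$

Finally fix any $s$. For all but finitely many $i$, the node $si$ is not wild and has no wild child. For these $i$, Lemma 3.2 gives a closed total subset of $Q^\lambda_{s,i}$. The remaining $Q^\lambda_{s,i}$ are total by Lemma 3.1(a). Lemma 3.1(b) gives $A^\lambda_s\neq\emptyset$. ∎

## 4. Proof of Theorem A

For a sequence $\tau$ of natural numbers put $\hat\tau(n)=\max_{m\le n}\tau(m)$. Given $T$, define the tree
$$T^*=\{\tau:\text{some }\sigma\in T\text{ of length }|\tau|\text{ has }\sigma\le\hat\tau\text{ pointwise}\}.$$
Give each node $s$ a *residue* $\rho(s)\in T^*$, starting with $\rho(\emptyset)=\emptyset$. If $\rho(s)i\in T^*$, put $\rho(si)=\rho(s)i$. Otherwise put $\rho(si)=\emptyset$ and flag $si$.

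Let $G_T$ be $G(F)$ for this set $F$ of flagged nodes. Each flag depends computably on finitely much of $T$. After adding isolated vertices, we may regard $T\mapsto G_T$ as a computable map into digraphs on $\omega$.

Call $s$ *soft* if $T$ has an infinite branch $\pi$ with $\pi(n)\le\widehat{\rho(s)}(n)$ for all $n<|\rho(s)|$.

**Lemma 4.1.**

(a) *If an infinite branch of $\omega^{<\omega}$ has only finitely many flagged nodes, then all but finitely many of its nodes are soft.*

(b) *If $s$ is soft and $r<\omega$, then for all large $i$, every extension of $si$ by at most $r$ entries is soft and unflagged.*

*Proof.* (a) After the last flag, the residues are the initial segments of one $\tau\in\omega^\omega$. The members of $T$ bounded pointwise by $\hat\tau$ form an infinite, finitely branching tree. Apply König's lemma.

(b) Let $\pi$ witness that $s$ is soft, and let $l=|\rho(s)|$. Any $i\ge\max(\pi(l),\dots,\pi(l+r))$ works. ∎

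If $T$ has no infinite branch, then no node is soft. Lemma 4.1(a) and Proposition 2.2 show that $G_T$ has no kernel. This proves part 1.

Now suppose $T$ has an infinite branch. Then every flagged node is soft, since its residue is empty.

Fix any network on $G_T$. Put $K_s=2^\omega$. Let $(y,z)\in\Gamma_{s,i}$ mean that the network's equations at the vertices of $P_{s,i}$ can be satisfied with
$$u_{s,j}=y(j)\quad(j\ge i),\qquad u_{si,j}=z(j)\quad(j<\omega).$$

Once $z$ is fixed, the values at the vertices of the infinite disjunction, if there is one, are determined. Each remaining equation of the row involves finitely many variables, by (G2). By acyclicity, any finitely many of these equations can be satisfied, whatever the values of the $u_{s,j}$ with $j>i$. Compactness now shows that every section of $\Gamma_{s,i}$ is total and closed. If $si$ is unflagged, then $\Gamma_{s,i}$ itself is closed, being a projection of a compact set.

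By (G1), a solution of this system yields a solution of the network. Since all sections are closed, Lemma 3.1(b) gives
$$A^\alpha_{si}\ne\emptyset\text{ for all }i\quad\Longrightarrow\quad A^{\alpha+1}_s\ne\emptyset.\tag{3}$$
We show by induction on $\alpha$ that every $A^\alpha_s$ is nonempty. By (3), only a limit $\lambda$ needs attention.

Let $t$ be soft. Let $D$ consist of the $s\supseteq t$ such that all nodes after $t$, up to and including $s$, are soft and unflagged. By Lemma 4.1(b) and induction on $r$, each $s\in D$ has only finitely many exits within $r$ steps. Cut along $D$ with $K'_s=2^\omega$. The sections are total by Lemma 3.1(a), and the resulting system is sparse. Theorem 3.3 and (2) give $A^\lambda_t\ne\emptyset$.

Suppose some $A^\lambda_s$ were empty. By (3), the same would hold for a child of $s$, and hence along an infinite branch from $s$. The nodes on it would not be soft, and so would not be flagged. This contradicts Lemma 4.1(a).

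Lemma 3.1(c) now gives a solution. This proves part 2. ∎

## 5. Proof of Theorem C

Let $G$ have no odd cycle and no dominated ray. These hypotheses pass to induced subgraphs, so it suffices to find a kernel. We may assume $V=\omega$.

We divide $G$ into layers and truncate it by ordinal labels that no ray can survive. The labels are chosen generically, so that the values on each layer can be fixed before the later labels are chosen.

### 5.1 Layers

Call $X\subseteq V$ *dispersed* if, for each ray $R$, some finite set meets all paths from $X$ to $R$. Finite sets are dispersed, as are finite unions of dispersed sets.

Each $N(v)$ is dispersed. Indeed, a maximal family of nontrivial $v$–$R$ paths that pairwise share only $v$ is finite. Its vertices, together with $v$, meet every $N(v)$–$R$ path.

If $X$ is dispersed, so is $N(X)=\bigcup_{v\in X}N(v)$. Given a finite separator $S$ for $X$, add separators for $N(v)$ for the finitely many $v\in S\cap X$.

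Let $X^*\supseteq X$ be the set of $v$ such that some path from $X$ to $v$ has $v$ as its numerically least vertex. Then:

> $(\dagger)$ If $[0,m)$ meets all $X$–$R$ paths, then $X^*\cap[0,m)$ meets all $X^*$–$R$ paths.

To see this, let $P$ be a path from $v\in X^*$ to $R$. We may assume $v\ge m$. Prefix to $P$ a path witnessing $v\in X^*$. The least vertex of the resulting walk is below $m$, so it lies on $P$, and it belongs to $X^*$.

Put $X_0=\emptyset$ and $X_{n+1}=(X_n\cup N(X_n)\cup\{n\})^*$. These sets are dispersed and exhaust $V$. Let $\ell(w)\ge1$ be the least $n$ with $w\in X_n$.

For $w\notin X_j$, let $d_j(w)\in\omega\cup\{\infty\}$ be the supremum of those $v\in X_j$ that have a path to $w$ with no other vertex in $X_j$. For $w\notin X_n$ put $q_n(w)=\max_{j\le n}d_j(w)$.

**Lemma 5.1.**

(a) *Let $w\to w'$ with $w'\notin X_n$. If $w\notin X_n$, then $q_n(w')\ge q_n(w)$. If $w\in X_n$, then $q_n(w')\ge w$.*

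(b) *An infinite walk that visits each vertex finitely often eventually avoids $X_n$. Along it, $q_n$ is eventually constant and finite.*

*Proof.* Part (a) follows from the definition. For (b), erase loops to obtain a ray $R$ whose vertices occur cofinally in the walk. Some tail of the walk avoids a finite $X_n$–$R$ separator, and hence avoids $X_n$. On this tail $q_n$ is nondecreasing by (a). It is bounded on $R\setminus X_n$ by $(\dagger)$. ∎

### 5.2 Reduction to ranks

Let $\mathcal S_0=\{\emptyset\}$. Let $\mathcal S_{n+1}$ be the set of $y\in2^{X_{n+1}}$ that satisfy the kernel equation at every vertex of $X_n$. These sets are Borel, and so is the relation "$y'\in\mathcal S_{n+1}$ extends $y\in\mathcal S_n$" on their disjoint union.

Suppose $G$ has no kernel. Then this relation is well-founded, so it has countable rank by the boundedness theorem for analytic well-founded relations [Ke, Theorem 31.1]. We obtain a contradiction by showing that the element of $\mathcal S_0$ has rank at least $\alpha$, for every countable $\alpha$.

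Fix $\alpha$. For $0<\beta\le\alpha$ choose ordinals $\beta[0]\le\beta[1]\le\cdots$ below $\beta$ with $\sup_j(\beta[j]+1)=\beta$. Put $0[j]=0$.

Since $G$ has no odd cycle, $V$ has a $2$-colouring in which every edge inside a strong component joins different colours. Let $M$ be a countable transitive model of a sufficiently large finite fragment of ZFC. Choose it to contain $G$, its components, the colouring, and all the sequences fixed so far.

### 5.3 Histories

For a sequence $\bar U=(U_m)_{m<\omega}$ of nonprincipal ultrafilters on $\omega$, let $\mathbb L(\bar U)$ be the corresponding Laver forcing. A condition is a tree in $\omega^{<\omega}$ with a stem, in which every node $t$ extending the stem has its set of immediate successors in $U_{|t|}$. Call a condition *pure* if its stem is empty. Any two pure conditions are compatible. We use two standard facts.

**(L1)** *Every sentence is decided by a pure condition.* Call a stem good if some condition with that stem decides the sentence. If $U_{|t|}$-many immediate extensions of $t$ are good, then so is $t$. So if $\emptyset$ were not good, there would be a condition with no good nodes. No extension of it could decide the sentence, which is impossible.

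**(L2)** *A real $x$ is generic if and only if $x{\restriction}[m,\infty)$ is generic for $\mathbb L(\bar U{\restriction}[m,\infty))$.* Indeed, below each stem of length $m$ the forcing is a copy of the tail forcing. Hence genericity is unaffected by changing finitely many terms of $x$ or of $\bar U$.

We define $n$-step iterations $\mathbb P_n\in M$, with $\mathbb P_0$ trivial. Let $H_n$ be the set of sequences $k=(k_0,\dots,k_{n-1})$ of reals that are $\mathbb P_n$-generic over $M$. We call these *histories*. We maintain that $H_n$ is closed under changing finitely many entries $k_j(m)$.

Fix a $\mathbb P_n$-name for a nonprincipal ultrafilter. For $k\in H_n$, let $U_{k,m}$ be its value at the history obtained by replacing the first $m$ entries of every $k_j$ by zeros. A finite change of $k$ does not change $M[k]$. So $\bar U_k=(U_{k,m})_m$ is a sequence of ultrafilters of $M[k]$, uniformly definable there. Let $\mathbb P_{n+1}$ be $\mathbb P_n$ followed by $\mathbb L(\bar U_k)$.

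A finite change of $k$ changes only finitely many $U_{k,m}$. By (L2), $H_{n+1}$ is again closed under finite changes.

### 5.4 States

For a vertex $w$ and a history $k$, define *labels* $\alpha_j(w,k)$ for $j\le\min(\ell(w),|k|)$ by
$$\alpha_0=\alpha,\qquad\alpha_{j+1}=\begin{cases}\alpha_j[\,k_j(q_j(w))\,]&\text{if }q_j(w)<\infty,\\ \alpha_j&\text{otherwise.}\end{cases}$$

A *state* is a pair $(w,k)$ with $k\in H_{\ell(w)}$. It is *live* if $\alpha_{\ell(w)}(w,k)>0$. If it is live and $k^\frown x$ is a history, its *$x$-successors* are the states
$$\big(w',(k^\frown x){\restriction}\ell(w')\big),\qquad w'\in N(w).$$
This makes sense because $\ell(w')\le\ell(w)+1$. A *successor* is an $x$-successor for some $x$. States that are not live have no successors.

Write $k\sim_wk'$ if $k$ and $k'$ differ in only finitely many entries $(j,m)$, all satisfying $m<q_j(w)$. Call a set $Z$ of states *admissible* if:

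* the truth values of "$(w,k)\in Z$" are given by a sequence in $M$ of $\mathbb P_{\ell(w)}$-names; and
* these truth values are invariant under $\sim_w$.

Invariance is expressible by forcing. So the admissible sets are coded by a complete Boolean algebra in $M$. The set of live states is admissible.

For admissible $Z$, let $\operatorname{Pre}Z$ be the set of states with a successor in $Z$. Let $\Diamond Z$ be the set of live states $(w,k)$ for which a pure condition of $\mathbb L(\bar U_k)$ forces
$$\varphi_Z(w,k,x):\quad\text{“some $x$-successor of $(w,k)$ is in $Z$”.}$$
Then $\Diamond Z\subseteq\operatorname{Pre}Z$. By (L1), $\Diamond(Z\cup Z')=\Diamond Z\cup\Diamond Z'$.

**Lemma 5.2.** *If $Z$ is admissible, so are $\operatorname{Pre}Z$ and $\Diamond Z$. Moreover, $\varphi_Z(w,k,x)$ is decided by a pure condition that puts no restriction on $x(0),\dots,x(w-1)$.*

*Proof.* The forcing theorem supplies the required names. Let $n=\ell(w)$ and $k\sim_wk'$. Let $q$ be least such that $k$ and $k'$ agree at all entries $(j,m)$ with $m\ge q$. Then $q\le q_{n-1}(w)$, and $U_{k,m}=U_{k',m}$ for $m\ge q$.

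For $w'\in N(w)$, Lemma 5.1(a) gives $q_j(w')\ge q_j(w)$ whenever $j<\min(n,\ell(w'))$. If $\ell(w')=n+1$, it also gives $q_n(w')\ge\max(q,w)$. By invariance of $Z$, the statements $\varphi_Z(w,k,x)$ and $\varphi_Z(w,k',x)$ are therefore equivalent. They do not depend on the entries of $x$ below $\max(q,w)$.

The histories $k$ and $k'$ admit the same generic reals $x$, so $\operatorname{Pre}Z$ is invariant. Applying (L1) to their common tail forcing from $q$ shows that $\Diamond Z$ is invariant. Applying (L1) to the tail forcing from $w$ gives the last assertion. ∎

**Lemma 5.3.** *There is an admissible set $Y$ whose complement is $\Diamond Y$.*

*Proof.* We adapt the semikernel method of Neumann-Lara [NL]. Consider pairs $(Y,W)$ of disjoint admissible sets such that
$$W\subseteq\Diamond Y,\qquad Y\cap\Diamond(W^c)=\emptyset.$$
These conditions are preserved by unions of chains in $M$. By Zorn's lemma in $M$, there is a maximal pair.

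The pair $(Y,\Diamond Y)$ also satisfies the conditions, so $W=\Diamond Y$. The pair $((\Diamond(W^c))^c,W)$ satisfies them too, so $Y=(\Diamond(W^c))^c$. Hence the set $O$ of remaining states satisfies
$$O\cap\Diamond Y=\emptyset,\qquad O\subseteq\Diamond O.$$
We must show that $O$ is empty.

Let $O'$ consist of the states in $O$ from which every finite sequence of successors within $O$ stays over one strong component of $G$. This set is admissible, since it is obtained using $\operatorname{Pre}$, complements and countable unions in $M$. Split it as $O'_0\cup O'_1$ according to the colour of the vertex.

Every successor in $O$ of a state in $O'_b$ lies in $O'_{1-b}$. Therefore
$$O'_1\subseteq\Diamond O'_0,\qquad O'_0\cap\Diamond\big(Y\cup(O\setminus O'_1)\big)=\emptyset.$$
So $(Y\cup O'_0,W\cup O'_1)$ satisfies the conditions, and maximality gives $O'=\emptyset$.

If $O\ne\emptyset$, we can therefore find an infinite sequence of states, each a successor of the previous one, whose vertices change strong component infinitely often. All these states are live. Their vertices form a walk that visits each vertex finitely often.

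By Lemma 5.1(b), $\ell$ tends to infinity along the walk. So each real $k_j$ is eventually constant along the sequence. Each $q_j$ is also eventually constant and finite. Hence each label $\alpha_j$ has a positive eventual value, and these values strictly decrease with $j$. This is impossible. ∎

### 5.5 Conclusion

For $k\in H_n$ define $y_k\in2^{X_n}$ by
$$y_k(w)=1\iff(w,k{\restriction}\ell(w))\in Y.$$
Call $k$ *$\beta$-high* if $\alpha_n(w,k)\ge\beta$ whenever $\ell(w)\ge n$. We prove by induction on $\beta$:

> If $k\in H_n$ is $\beta$-high and $y_k\in\mathcal S_n$, then $y_k$ has rank at least $\beta$.

Let $\gamma<\beta$. All states $(w,k)$ with $\ell(w)=n$ are live. Working in $M[k]$, choose for each such $w$ a pure condition $p_w$ deciding $\varphi_Y(w,k,x)$, as in Lemma 5.2.

For fixed $m$, only finitely many labels $\delta=\alpha_n(w,k)$ occur among the $w\notin X_n$ with $q_n(w)=m$. This is because such $w$ have $q_j(w)\le m$ for all $j<n$. Let $p$ be a pure condition requiring, for each $m$, that $\delta[x(m)]\ge\gamma$ for these labels $\delta$.

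At height $m$, only $p$ and the $p_w$ with $w\le m$ impose restrictions. So $p\cap\bigcap_wp_w$ is a condition. Take an $M[k]$-generic $x$ through it.

Then $k^\frown x$ is $\gamma$-high, and $y_{k^\frown x}$ extends $y_k$. For $\ell(w)=n$,
$$y_k(w)=1\iff(w,k)\notin\Diamond Y\iff y_{k^\frown x}(w')=0\text{ for all }w'\in N(w).$$
Thus $y_{k^\frown x}\in\mathcal S_{n+1}$. By induction it has rank at least $\gamma$, which proves the claim.

The empty history is $\alpha$-high. This gives the contradiction sought in §5.2, so $G$ has a kernel.

For the second assertion of Theorem C, take a Borel network on a countable acyclic $G$ with no dominated ray. Write each $f_v$ as a countable well-founded $\downarrow$-formula. Form the digraph $G'$ of occurrences, as in §2. It is countable and acyclic.

Suppose a vertex $g$ of the formula for $v$ dominates a ray $R'$ of $G'$. Passing to a tail, assume that $R'$ starts at a vertex of $G$ and avoids that formula. The vertices of $G$ on $R'$ form a ray $R$ of $G$. Every path from $g$ to $R'$ passes, after $g$, through the vertices of an $N(v)$–$R$ path of $G$. As $N(v)$ is dispersed, $g$ cannot dominate $R'$.

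So $G'$ has no dominated ray. It therefore has a kernel, and this solves the network. ∎

**Example 5.4.** Take vertices $(s,i)\in\omega^{<\omega}\times\omega$, with edges $(s,i)\to(sm,j)$ whenever $m\ge i$. This digraph is acyclic. Every ray follows a branch $\pi$. Any given vertex is separated from a tail of that ray by the finite set $\{(\pi{\restriction}n,i):i\le\pi(n)\}$, for large $n$. So no ray is dominated.

Fix an injection $e:\omega_1\to2^\omega$ with a left inverse $o$. Let $y_s\in 2^\omega$ list the values at the vertices $(s,i)$. The equations
$$y_s=e\Big(\min_l\ \sup_{m\ge l}\big(o(y_{sm})+1\big)\Big)$$
define a network, because the right side does not depend on any finite set of children. A solution would have $o(y_s)>o(y_{sm})$ for every $s$ and all large $m$, which is impossible.

So this digraph is dangerous, although by Theorem C it is not Borel-dangerous. Now write its functions in disjunctive normal form and pass to the digraph of occurrences. By the argument just given, we obtain an acyclic digraph of size $2^{\aleph_0}$ with no dominated ray and no kernel.

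## 6. Consequences for knowledge and truth

Let $G$ be a computable digraph on $\omega$, and add a predicate $\mathrm K$ to arithmetic. The diagonal lemma gives sentences $\delta_v$, uniformly in $v$, with
$$\delta_v\leftrightarrow\forall w\,\big(E(v,w)\to\neg\mathrm K(\ulcorner\delta_w\urcorner)\big).$$
For a single loop this is the Knower sentence, or the Liar if $\mathrm K$ is read as truth.

An expansion of $\mathbb N$ satisfies all the biconditionals $\mathrm K(\ulcorner\delta_v\urcorner)\leftrightarrow\delta_v$ exactly when $\{v:\mathrm K(\ulcorner\delta_v\urcorner)\}$ is a kernel.

The same criterion applies to knowledge in Hintikka's sense. Suppose that, for these sentences, $\mathrm K$ means truth throughout an equivalence class of worlds, each expanding $\mathbb N$. Then each $\delta_v$ has a constant value on the class, so it is known if and only if it is true. Such an interpretation therefore exists exactly when $G$ has a kernel.

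Theorem B thus gives a first-order paradox of truth, and of fully introspective knowledge, with no self-reference and no ray having two dominating vertices. Theorem C shows that every paradox of this form contains an odd cycle or a dominated ray. Since the map in Theorem A is computable, no lightface $\Sigma^1_1$ condition characterizes danger even among the reference graphs of these first-order sentences.

Borel danger is a $\mathbf\Sigma^1_2$ property by its definition. I do not know whether it is $\mathbf\Sigma^1_2$-complete.
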